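# The exact coercive field of weakly disordered random-field films with an open boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the field-driven random-field Ising model show that thin films reverse differently from both the plane and the bulk, and attribute this to domain-wall pinning at the open surfaces. We solve this dimensional crossover for the coercive field at weak disorder. For a film of infinite base and thickness $l\ge2$, with Gaussian disorder $R\to0$, we prove that the magnetisation reverses at the field
$$\max\{\,2-\sqrt\lambda,\ \ 3-\sqrt{2+\lambda},\ \ 5-\sqrt{14}\,\}+o(1),\qquad \lambda=2R^2\ln l,$$
uniformly in $l$. Infinite avalanches are excluded at all other fields. The three branches correspond to three pinning mechanisms, each involving the surfaces. For thin films we locate the reversal to within $2R^2\ln(1/R)$ and obtain its scaling function. The plateau $5-\sqrt{14}$ lies strictly below the bulk value $3-\sqrt3$, so the coercive field of thick films does not converge to that of the three-dimensional crystal.

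## I. Introduction

The zero-temperature random-field Ising model (RFIM) is the standard description of hysteresis and Barkhausen noise in disordered ferromagnets [1]. Its dependence on sample thickness has mainly been studied numerically. Spasojević *et al.* [2] proposed a critical disorder line joining the two- and three-dimensional systems. Along this line, Tadić *et al.* [3] found avalanche statistics in thin samples that differ from both limits and approach the bulk ones as the thickness grows. They attributed the effect to pinning at the open boundaries. Mijatović *et al.* [4] later proposed expressions for the thickness dependence of the critical field, supported by scaling collapses. Such extrapolations are delicate, as the debate on the planar critical disorder shows [5,6].

Analytical work rests on the relation between the weakly disordered RFIM and bootstrap percolation [7]. The closest rigorous result is due to Ding, Yang and Zhuang [8, Theorem 1.3]. On $\mathbb Z^d$ with $d=2,3$, the probability that a spin is up tends to $0$ as $R\to0$ at any fixed field below $2\sqrt d/(1+\sqrt d)$, and to $1$ at any fixed field above it. These fields are $4-2\sqrt2\approx1.172$ and $3-\sqrt3\approx1.268$. Their proof builds on polluted bootstrap percolation [9–11] on the full lattice. We know of no corresponding result for a film.

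Here we determine the weak-disorder reversal field for every thickness $l\ge2$. It does not interpolate between the two known values. It starts at $2$, decreases through two regimes, and ends on a plateau below the bulk value. The proofs identify the surface structures that pin a wall in each regime, and show that nothing else can stop it. We use the result of [8] only for comparison.

## II. Model and Methods

### 1. Field-driven dynamics

The film is $\mathbb Z^2\times\{1,\dots,l\}$ with $2\le l<\infty$. Its coordinates are $(x,y,z)$, with $z$ vertical. The Hamiltonian of the spins $\xi_v=\pm1$ is
$$\mathcal H=-\sum_{\langle u,v\rangle}\xi_u\xi_v-\sum_v(H+h_v)\xi_v ,$$
where the $h_v$ are independent centred Gaussians of variance $R^2$. Surface sites have five neighbours and interior sites have six. The *threshold* of $v$ is
$$\theta_v=\min\{k\ge0:\ 2k-\deg v+H+h_v\ge0\}.$$

Flipping a down spin is *legal* if at least $\theta_v$ of its neighbours are up. On the ascending branch of the loop, a spin is up at field $H$ if some finite sequence of legal flips from the all-down state turns it up. This is the state produced by adiabatic driving. It is increasing in $H$ and in each $h_v$.

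A set $S$ is *stable* if each $v\in S$ has fewer than $\theta_v$ neighbours outside $S$. The set of down spins is stable, and so is any union of connected components of a stable set. The *size* of a set is the longest side of its bounding box. Lines and planes are always parallel to the axes.

### 2. Weak-disorder exponents

Along a sequence $R\to0$, write $[X]=\lim 2R^2\ln X$. Let $\Phi$ be the standard normal distribution function, and put
$$b=(2-H)^2,\qquad c=H^2,\qquad s=(H-1)^2 .$$
For $5/4\le H\le2$ the relevant kinds of site are as follows.

| Site | Definition | Probability | Exponent |
|---|---|---|---|
| soft | $\theta\le2$ | $\sigma=\Phi((H-2)/R)$ in the interior | $-b$ |
| hard | $\theta\ge4$ | $q=\Phi(-H/R)$ in the interior | $-c$ |
| sticky | on a surface, $\theta\ge3$ | $r=\Phi((1-H)/R)$ | $-s$ |
| seed | $\theta\le1$ | $p=\Phi((H-3)/R)$ on a surface | $-(3-H)^2$ |

Surface thresholds are stochastically smaller than interior ones. Hence $\sigma$ is a lower bound, and $q$ and $p$ are upper bounds, at every site. In this range of $H$,
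$$2c>5b,\qquad 4b<(3-H)^2. \tag{1}$$

A full vertical column is *blocking* if it has no soft site. This has probability
$$Q=r^2(1-\sigma)^{l-2}.$$
Below, $C$ and $\kappa$ are positive constants, and "w.h.p." means with probability tending to one.

### 3. Two percolation tools

The first tool is a form of the Toom-cycle argument [12,13]. Consider cells indexed by $\mathbb Z^3$, with the sup norm, some of which are *bad*. Fix a linear map $\phi:\mathbb Z^3\to\mathbb Z$ with $|\phi(a)|\le3|a|$.

A *walk* of length $t$ is a sequence of $t$ cells with consecutive distances at most $10$. A step is *rising* if it increases $\phi$. A set $T$ is *tame* if, for all $u,v\in T$, some walk from $u$ to $v$ has fewer non-rising steps than the number of distinct bad cells of $T$ that it visits.

**Lemma 1.**

(a) A single bad cell is tame. Disjoint tame sets can be merged into tame sets at mutual distances greater than $10$, which we call *classes*.

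(b) If $T$ is tame and there are rising walks from $w$ to $T$ and from $T$ to $w$, then $T\cup\{w\}$ is tame.

(c) Any two cells of a tame set, possibly equal, are the ends of a walk of some length $t$ that visits at least $t/31$ distinct bad cells.

*Proof.* For (a), use the one-cell walk for a bad cell. When two disjoint tame sets are within distance $10$, join their walks by one step. This gives at most $(k_1-1)+(k_2-1)+1$ non-rising steps for $k_1+k_2$ bad cells. Longer chains of sets are handled in the same way. Part (b) follows by concatenation.

For (c), order the ends so that $\phi(v)\le\phi(u)$. If the walk visits $k$ bad cells, its non-rising steps lower $\phi$ by at most $30(k-1)$ in total. Thus $t\le31(k-1)+1$. ∎

Call a walk of length $t$ *dense* if it visits at least $t/250$ distinct bad cells. If cells are bad with probability at most $\varepsilon$ and with bounded range of dependence, counting walks gives
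$$\mathbb P(\text{a dense walk of length }t\text{ starts at a given cell})\le(C\varepsilon^\kappa)^t. \tag{2}$$

The second tool is standard. Divide the film into congruent square blocks of full thickness.

**Lemma 2.** Let *good* be a translation-invariant property of blocks that is increasing in the fields, has bounded range, and holds w.h.p. Let *clean* be a property such that a block with all thresholds zero is clean, and a good neighbour of a clean good block is clean. Then a given block is clean w.h.p. Moreover, for small $R$, almost surely every block is surrounded by a circuit of clean blocks.

*Proof.* By the Peierls argument, a given block lies w.h.p. in an infinite good cluster, and circuits of this cluster surround every bounded set. Raising the fields preserves goodness. So, with positive probability, the block lies in this cluster and has all thresholds zero. By ergodicity the cluster almost surely contains such a block, and is therefore entirely clean. ∎

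## III. Results

### 1. Coercive field as a function of thickness

For $\lambda\in[0,\infty]$ define
$$H_*(\lambda)=\begin{cases}2-\sqrt\lambda,&0\le\lambda\le1/4,\\[2pt] 3-\sqrt{2+\lambda},&1/4\le\lambda\le16-4\sqrt{14},\\[2pt] 5-\sqrt{14},&\lambda\ge16-4\sqrt{14}.\end{cases}$$
This is the maximum of the three expressions.

**Theorem 1.** For every $\delta>0$ there is $R_0>0$ such that the following hold for all $R<R_0$ and all finite $l\ge2$, with $\lambda=2R^2\ln l$.

(i) If $H\le H_*(\lambda)-\delta$, each spin is up with probability less than $\delta$, and almost surely all up clusters are finite.

(ii) If $H\ge H_*(\lambda)+\delta$, each spin is down with probability less than $\delta$, and almost surely all down clusters are finite.

An avalanche is a connected set of spins that were down before it and are up after it. Any infinite avalanche must therefore occur within $\delta$ of $H_*$.

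For thin films the window can be narrowed. Let $H_1(l,R)$ be the root of $Q=p^2$, that is, of
$$\Phi\Big(\frac{1-H}R\Big)^2\,\Phi\Big(\frac{2-H}R\Big)^{l-2}=\Phi\Big(\frac{H-3}R\Big)^2 .$$

**Theorem 2.** Let $R\to0$ with $R^2\ln l\to0$. Then $H_1\to2$. For every $\delta>0$, the conclusions of (i) eventually hold at $H_1-2R^2\ln(1/R)$, and those of (ii) at $H_1+2R^2\ln(1/R)$. If $lR\to\tau<\infty$, then $(2-H_1)/R\to u$, where $u$ is the unique solution of
$$4u+\tau\ln\Phi(u)=0 .$$

We first establish the properties of $H_1$. The inequality $\Phi'(t)/\Phi(t)\ge-t$ gives
$$-\partial_H\ln(Q/p^2)\ge\frac{2(H-1)+2(3-H)}{R^2}=\frac4{R^2}.$$
So the root is unique, and at the two fields of Theorem 2 we have, respectively,
$$Q\ge R^{-8}p^2,\qquad Q\le R^8p^2. \tag{3}$$
At $H=2$ we have $Q\le p^2$. At fixed $H\in(1,2)$, the hypothesis $[l]=0$ gives $Q/p^2\to\infty$. Hence $H_1\to2$. At $H=2-Ru$, the Gaussian tail estimate gives $R\ln(Q/p^2)\to4u+\tau\ln\Phi(u)$. This is strictly increasing in $u$, which proves the scaling law.

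For Theorem 1, monotonicity in $H$ and compactness of $[0,\infty]$ reduce the proof to sequences $R\to0$ with $[l]=\lambda$ and fixed $H\ge5/4$. For $H<2$, the condition $H<H_*(\lambda)$ means that at least one of the following holds:
$$\lambda<b,\qquad \lambda<2b-s,\qquad c+s<3b. \tag{4}$$
The condition $H>H_*(\lambda)$ means that all three inequalities are strictly reversed.

### 2. Pinning of domain walls at the open boundary

We prove (i) using orthants that protect one another, an idea from [9,11]. Use cells of side $B$. These are either cubes ($d=3$) or full-thickness boxes with a square base ($d=2$). Fix $1\le D\le B$, and call a cluster *large* if its size is at least $D$.

Let $j$ be a cell meeting the film, and let $v\in\mathbb Z^d$ be a point of the cell $j-(2,\dots,2)$, possibly outside the film. Let $O$ be the set of film sites whose first $d$ coordinates are at least those of $v$. Let $\Pi$ be the part of $O$ in the cells $j+[-2,6]^d$.

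Hold the spins outside $O$ up and those of $O\setminus\Pi$ down, and relax $\Pi$ from the all-down state. We call $v$ a *shield* for $j$ if no large up cluster appears within $\Pi$. Opposite shields are defined by reversing all $d$ axes. A cell meeting the film is bad unless it has shields of both kinds.

**Lemma 3.** If cells are bad with probability tending uniformly to zero, and $D^3p\to0$, then the conclusions of (i) hold for small $R$.

*Proof.* Let $A=\{a\in[-2,5]^d:\max_i a_i=5\}$. Let $\phi$ be the sum of the coordinates, so that $\phi\ge1$ on $A$. Follow a finite legal sequence, and call a cell *damaged* once it meets a large up cluster.

Suppose that $j$ has a shield and no cell of $j+A$ is damaged. Let $U$ consist of the up sites of $O$ that lie in the cells $j+[-2,5]^d$ or in a cluster meeting $j+A$. Those clusters are small, so $U\subset\Pi$. Also, every up neighbour in $O$ of a site of $U$ belongs to $U$. By induction on the flips, $U$ is contained in the relaxed configuration defining the shield. Hence $j$ is not damaged.

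The flip that first damages a cell occurs within distance $D$ of it. So one flip cannot first damage both $j$ and a cell of $j+A$. Each damaged cell $j$ that is not bad is therefore preceded by damaged cells $j+a$ and $j-a'$, with $a,a'\in A$. These two cells are within distance $10$. By Lemma 1(a,b) and induction, the bad and damaged cells can be partitioned into classes.

By Lemma 1(c), a dense walk starts at every damaged cell. An infinite up cluster would produce arbitrarily long dense walks with a fixed end. By (2), the first event has probability $o(1)$ at a given cell and the second has probability zero. Finally, a small up cluster contains a site of threshold zero, so a given site belongs to one with probability $O(D^3p)$. ∎

It remains to find shields in each case of (4).

**A. Blocking columns.** Assume $\lambda\le b$ and $Q/p^2\to\infty$. This covers the lower field of Theorem 2, by (3). It also covers $\lambda<b$, since then $l\sigma\to0$ and $[Q]=-2s>[p^2]$.

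Take $d=2$, $D=1$ and $B=\lceil(Qp^2)^{-1/4}\rceil$. Then $QB^2\to\infty$ and $pB\to0$. W.h.p. the cell $j-(2,2)$ contains a blocking column. Let $v$ be the first one in a fixed order.

A column contains a seed with probability at most $2p+l\,\Phi((H-4)/R)\le3p$, and the choice of $v$ at most doubles this. So w.h.p. the two faces of $\Pi$ through $v$ contain no seed. W.h.p. $\Pi$ also contains no site of threshold zero, because $b+2(3-H)^2<(5-H)^2$.

Sites with two, one or no neighbours outside $O$ then have thresholds at least $3$, $2$ or $1$, respectively. Nothing flips, and $v$ is a shield.

**B. Arrested nucleation on the walls.** Assume $b\le\lambda<2b-s$. Choose $0<\eta<2b-s-\lambda$, and take $d=2$ and $[D]=b-\eta$. Then
$$2D<l,\qquad D\sigma\to0,\qquad [rD]>0,\qquad \ln(1/Q)=o(rD).$$
By (1), the quantities $lD^2p$, $D^2p/r$ and $D^3p$ all tend to zero.

Put $B=\lceil10D/Q\rceil$. With probability at least $Q/2$, a column is blocking and has no seed within horizontal distance $4D$. The cell $j-(2,2)$ offers about $Q^{-2}$ independent trials, so w.h.p. it contains such a column $v$.

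We bound the relaxation by a box process of Aizenman–Lebowitz type [14]. Start with one box at each seed of $\Pi$, and repeat two moves:

- Replace two boxes at $\ell^1$-distance at most $2$ by their bounding box.
- Enlarge a box to include an adjacent soft site on one of the two faces through $v$.

Stop if some box reaches size $D$. Its size is then at most $2D$. All boxes remain far from the column $v$, and each touches at most one face.

Suppose the process ends with all boxes small. A site outside the boxes has at most one neighbour in them and is not a seed. If it has such a neighbour and lies on a face, it is not soft. So the boxes contain the relaxed up set, and $v$ is a shield.

Otherwise, let $Z$ be the stopping box, and slice it perpendicular to its longest side. Call a slice *bare* if it contains no soft site of the face. A box built from $k$ seeds meets at most $2k-1$ bare slices of $Z$. Indeed, a merger adds at most one slice beyond those of its two parts, and an enlargement adds no bare slice.

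For a fixed $Z$ and face, the slices are bare independently. All but at most one are bare with probability at least $r(1-\sigma)^{2D}\ge r/2$. Thus there are at least $rD/4$ bare slices, except with probability $e^{-\kappa rD}$. The probability that $Z$ contains $rD/8$ seeds is at most $(CD^2p/r)^{rD/8}$. There are only $O(B^3lD^3)=e^{o(rD)}$ choices of $Z$ and the face. So w.h.p. no stopping box occurs.

**C. Hard sites aligned with sticky sites.** Assume $c+s<3b$ and $\lambda\ge b$. Take $d=3$, $D=1$ and $[B]=b-\eta$, with $\eta>0$ small. Then
$$B\sigma\to0,\qquad B^3p\to0,\qquad B^3qr\to\infty,\qquad B^2r\to\infty,\qquad B/l\to0 .$$
In particular, the cells $j+[-2,6]^3$ meet at most one surface.

If the cell $j-(2,2,2)$ contains points of height at most $1$, choose $v$ among them in a column with a sticky bottom site. Otherwise choose a hard site $v$ in that cell. If $\Pi$ reaches the top surface, require also that the top site of its column be sticky. The limits above show that such a choice exists w.h.p.

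The choice reveals only which sites are hard or sticky. So w.h.p. no interior site on the three edges of $\Pi$ from $v$ is soft, and $\Pi$ contains no seed. Every site of $\Pi$ then has a threshold greater than its number of neighbours outside $O$. Hence $v$ is a shield.

This proves part (i) of both theorems.

### 3. Reversal of thin films

Consider the upper field of Theorem 2. Put $m=\lceil R^{-3}/\sigma\rceil$ and $N=\lceil R^{-3}/p\rceil$, so that $[m]=0$ and $[N]=1$. Call an $N\times N\times l$ block good if:

- it has no blocking column and no hard site;
- every horizontal segment of $m$ sites in it contains a soft site;
- every row of its top surface, in either direction, contains $m$ consecutive soft sites that include a seed.

The failure probabilities are at most $N^2(Q+lq)$, $2N^2le^{-R^{-3}}$ and $2Ne^{-R^{-3}/3}$. For the last bound, each of $\lfloor N/m\rfloor$ disjoint segments succeeds with probability at least $mp/2$. All three bounds tend to zero, using (3) and $[q]=-4$.

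A good block next to a fully up block reverses plane by plane. In each plane the seed flips, followed by its soft run. The segment below now has two up neighbours at each site. Its soft site flips, and the other sites follow with three up neighbours. Repeating this down to the bottom gives a fully up column. The remaining columns of the plane follow by the same mechanism, since each contains a soft site.

Lemma 2, with clean meaning fully up, completes Theorem 2. It also gives Theorem 1(ii) for $\lambda=0$.

### 4. Reversal of thick films

Fix $\lambda\in(0,\infty]$ and $H_*(\lambda)<H<2$. Put $\mu=\max(b-s,0)$ and $\nu=\max(3b-c,0)$. Then
$$\lambda>b+\mu,\qquad c+s>3b,\qquad \nu\le\mu<c-2b. \tag{5}$$
The first two inequalities are the reverse of (4). The upper bound on $\mu$ follows from the second and (1). If $\nu>0$, then $H<3-\sqrt3$, so $2s<b$ and $\nu<s<\mu$.

In this subsection $S$ is a stable set, and *up* means outside $S$. We show that a flat wall advances, and that the holes left by hard sites heal behind it.

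**Coarse-graining.** Fix a small $\eta>0$. Choose integers $m$ and $V$ with $[m]=b+\eta$ and $[V]=\nu+4\eta$, and put $M=10m$.

Cut the horizontal axes into intervals of $m$ sites. Cut the thickness into $10Vn$ intervals of between $m$ and $2m$ sites, where $n=\lfloor l/(MV)\rfloor$. By (5), $[n]>0$. Grouping ten intervals along each axis gives *bricks*, and stacking $V$ bricks gives *cells*.

The section of a brick by a vertical plane is a *tile*. The intervals divide a tile into ten horizontal and ten vertical *bands*.

A *flaw* is one of the following sets of sites. In F2 and F3, the set must have size at most $10M$.

- **F1.** A segment of $m$ sites with no soft site.
- **F2.** A site with $\theta\ge5$, two hard sites on a line, or four hard sites in a vertical plane.
- **F3.** A hard site and a sticky site in the same column, possibly coinciding.
- **F4.** One hard site in each of $V$ vertically consecutive bricks, with strictly monotone $x$- or $y$-coordinates.

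The probabilities that a given brick meets these flaws are at most a constant times
$$M^3e^{-m\sigma},\qquad M^3\Phi\big(-\tfrac{H+2}R\big)+M^4q^2+M^9q^4,$$
$$M^3qr+M^2\Phi\big(-\tfrac{H+1}R\big),\qquad V\,(2eM^3q/V)^V,$$
respectively. The first and last have exponent $-\infty$. The third has a negative exponent by (5), and F3 occurs only within $O(1)$ bricks of a surface. Away from the surfaces, (1) bounds the total by a number $f$ with
$$[f]=-2(c-2b)+9\eta. \tag{6}$$
Call a cell bad if some cell within distance $4$ meets a flaw. By (5) and (6), the probability of this has a negative exponent. Away from the surfaces it is $O(Vf)$.

A tile is *reached* if all its bands without hard sites are up. It is a *nucleus* if its top row lies on the top surface, is entirely soft, and contains a seed. It is *lit* if it is reached or is a nucleus.

Given a union $P$ of tiles in one plane, a tile of $P$ is a *corner* if it has both a horizontal neighbour outside $P$ and a vertical neighbour that is in the film but outside $P$.

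**Lemma 4.** Let $P$ be a connected union of tiles in a vertical plane, meeting no flaw of types F1–F3. Suppose that every site of $P$ has an up neighbour off the plane, and that one tile of $P$ is lit. Then all its tiles are reached, and $S\cap P$ lies in corner tiles that contain a hard site.

*Proof.* Take a rectangle in $P$ with no hard site. If one of its full lines is up and has at least $m$ sites, the whole rectangle is up. Indeed, the next line has two up neighbours per site and contains a soft site, so it is up as in Section III.3.

Two adjacent tiles contain at most three hard sites, so some band running through both has none. Likewise each tile has bands without hard sites in both directions. Sweeping along these bands shows that a neighbour of a reached tile is reached. The top row of a nucleus is up, so a nucleus is reached too. This proves the first claim.

Let $\Gamma$ be a component of $S\cap P$. Both bands through each of its sites contain a hard site. If $\Gamma$ met four different grid intervals along either axis, a minimal connected subset doing so would yield four hard sites within $2\times2$ tiles. This is a flaw. Hence $\Gamma$ and its neighbours in the plane lie in the four tiles around some vertex of the tile grid, which we continue outside the film. By symmetry, assume that $\Gamma$ meets the upper right tile $X$.

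Suppose the lower right tile is in $P$ or outside the film. Take a maximal vertical run in the rightmost column of $\Gamma$. Its sites have up neighbours off the plane and to the right. Its upper end has a third up neighbour, so is hard. Its lower end is hard or sticky. If the two ends coincide, the site has $\theta\ge5$ or is a hard surface site. Each possibility is a flaw.

If the upper left tile is in $P$, a maximal run in the top row of $\Gamma$ gives a flaw in the same way. So $X$ is a corner and $\Gamma\subset X$. The top site of the rightmost column of $\Gamma$ has three up neighbours and is hard. ∎

A vertical *slice* of cells consists of $M$ consecutive lattice planes.

**Lemma 5.** Let $G$ be a connected set of cells in a slice. Let $G^+$ consist of $G$ and the film cells directly above and below its cells. Suppose that $G^+$ meets no flaw and that the plane preceding the slice is up behind $G^+$. If each of the first $k$ planes of the slice has a lit tile in $G$, then $G$ is up in those planes.

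*Proof.* Start with all tiles of $G^+$. In each successive plane apply Lemma 4, delete the corner tiles containing a hard site, and use the remaining tiles in the next plane. Each deleted tile is an end of a vertical run, away from the surfaces. Initially $V$ tiles separate each such end from $G$. Deleting all of them would require a flaw F4. So the remaining set contains $G$ and stays connected. ∎

A *strip* $\Sigma$ consists of the cells $(i,j,k)$ with $1\le i\le K$, $1\le k\le n$, and $j$ in an interval starting at $1$. Fix $t_0$ with $10t_0\le\min(K,n)$.

The strip is *sparse* if it contains no dense walk of length $t_0$. A cell $w$ is *safe* if no dense walk in $\Sigma$ of length $t\le t_0$ starts within distance $10t$ of $w$. Both events are increasing in the fields. By (2), a given cell is safe w.h.p.

**Lemma 6.** Let $\Sigma$ be sparse and up along the plane behind it. Suppose that each of its first $y$ planes has a lit tile in a safe cell. Then all safe cells are up in these planes. The restriction of $S$ to the complete slices among them has components of diameter less than $10t_0$ cells.

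*Proof.* Reflect the strip repeatedly in its two sides and two surfaces, so that $(i,k)$ ranges over $\mathbb Z^2$. Take $\phi=2i+k$.

A walk of length at most $t_0$ visits at most four copies of any cell. Suppose a walk from Lemma 1(c) had length $t\ge t_0$. Cover it by at most $2t/t_0$ subwalks of length $t_0$. One of them visits at least $t_0/62$ bad cells, and folds back to a dense walk, contradicting sparseness. So these walks have length less than $t_0$ and fold back to dense walks. In particular, tame sets have diameter less than $10t_0$.

We prove by induction on $j$ that the bad cells, together with the cells of slices before $j$ that meet $S$, can be partitioned into classes. This holds for $j=1$ by Lemma 1(a).

*Advance.* Let $E$ consist of the cells $e=(i,j,k)$ that are bad, or for which some $(i,j-1,k')$ with $|k'-k|\le1$ meets $S$. Let the *anchor* $\alpha(e)$ be $e$ in the first case and that earlier cell in the second.

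Consider a component $Z$ of $E$, allowing diagonal adjacency. Its anchors lie in one class, so such components are uniformly bounded. Let $\hat Z$ be $Z$ together with the cells it encloses. By planarity, the cells outside all the $\hat Z$ form a connected set. It folds back to a connected set $G$.

If $w\in\hat Z$, move up and down from $w$ to the last cells before leaving $\hat Z$. Both are in $Z$. Their anchors are joined by a walk from Lemma 1(c), of some length $t$, and $w$ is within $10t$ of both anchors. So $w$ is not safe. Thus $G$ contains all safe cells of the slice. Lemma 5 shows that $G$ is up in those planes of the slice that are among the first $y$.

*Healing.* Suppose the slice is complete, and omit its index $j$. Let $(i,k)$ meet $S$ and have no flaw within distance $2$. Then one of the cells
$$(i,k+1),\qquad (i+1,k+k'),\quad -1\le k'\le2,$$
also meets $S$. Otherwise Lemma 5, applied in the $x$-direction to $\{(i,k),(i,k+1)\}$, would make $(i,k)$ up. If a reflecting face lies just above or to the right of $(i,k)$, its mirror image is among the listed cells, so the claim holds there too.

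Each listed cell has a larger value of $\phi$. Now let $w$ meet $S$ and not be bad. Applying the claim twice, and its reflected version twice, gives cells $w_\pm$ meeting $S$ with
$$|w_\pm-w|\le4,\qquad \pm\big(\phi(w_\pm)-\phi(w)\big)\ge2 .$$
They lie in maximal sets $\hat Z_\pm$. The components $Z_\pm$ either coincide or come within distance $8$. Their anchors therefore belong to a single class $T$.

Let $e\in Z_+$ be the last cell before leaving $\hat Z_+$ upwards from $w_+$. Translate the vertical segment from $w_+$ to $e$ by $\alpha(e)-e$, which changes $\phi$ by at most one. Prefixing $w$ gives a rising walk from $w$ to $T$. Symmetrically, there is a rising walk from $T$ to $w$.

Lemma 1(b,a) completes the induction. The cells met by a component of $S$ in the completed slices lie in one class, which gives the diameter bound. ∎

A *wall* is the last plane of a set of cells $[i_0,i_1]\times\{0\}\times[1,n]$, in any of the four horizontal orientations. Given an integer $\Delta$, its *target* is
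$$[i_0+2\Delta,\ i_1-2\Delta]\times[1,100\Delta]\times[1,n].$$
A component is *wide* if its horizontal diameter is at least $3\Delta$ cells.

**Lemma 7.** There are integers $N,\Delta$, with $N/\Delta\to\infty$, such that the following hold for each wall of length between $N$ and $100N$ cells.

(a) There is an increasing event of probability $1-o(N^{-3})$, determined within $300\Delta$ cells of the wall, on which no stable set avoiding the wall has a wide component meeting the target.

(b) W.h.p. a prescribed site of the target belongs to no stable set avoiding the wall.

*Proof.* A top tile is a nucleus with probability at least $p(1-r)^M$. This is $e^{-o(g)}$ whenever $[g]>\mu+\eta$. We choose such a $g$ and set $N=\lceil e^g\rceil$. By passing to subsequences, it suffices to treat two cases.

*Case $n\ge M^2$.* Take $g=\sqrt n$, $\Delta=n$ and $t_0=\lfloor n/10\rfloor$. Use one strip, of length $200\Delta$, across the whole wall. By (2), it fails to be sparse with probability at most $CNn^2e^{-t_0}=o(N^{-3})$.

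In each plane, top tiles spaced $5n$ cells apart give independent trials for a nucleus in a safe cell. By Harris' inequality [15], each trial succeeds with probability $e^{-o(g)}$. All trials in a plane fail with probability at most $\exp(-e^{g/2})$.

Lemma 6 now applies to the entire strip. Components meeting the target cannot reach its sides or front, so they are not wide. This proves (a). Part (b) follows because a prescribed cell is safe w.h.p.

*Case $n<M^2$.* Take $[g]=\mu+2\eta$ and $[\Delta]=\mu+3\eta$. Then $g\ll\Delta\ll nV$ by (5). Let $t_0$ be a large constant. Use strips of width $K=100t_0+1$ and length $200\Delta$, in both horizontal directions.

Call a strip *regular* if it is sparse and its whole central row is safe on at least $9/10$ of the cell levels. Sparseness holds w.h.p. by (2). Away from the surfaces, a central row contains an unsafe cell with probability $O(\Delta Vf)=o(1)$, by (5) and (6). Markov's inequality shows that a strip is regular w.h.p.

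We require three conditions in front of the wall.

1. Among any $\lfloor\Delta/2\rfloor$ consecutive sideways translates of a strip, one is regular.
2. Every horizontal rectangle of $\Delta\times200\Delta$ cells is free of flaws F1–F3 on at least half of the $nV$ brick levels.
3. Each of the first $200\Delta M$ planes has a nucleus in a safe cell of a regular strip starting on the wall.

Each instance of condition 1 fails with probability at most $e^{-\kappa\Delta}$. For condition 2, a level away from the surfaces is flawed with probability $O(\Delta^2f)=o(1)$. This is the decisive use of $\mu<c-2b$. Levels have bounded range of dependence, so each instance fails with probability at most $e^{-\kappa nV}$. Condition 3 is estimated as in the first case. Since $\ln N\ll\Delta$, the total failure probability is $o(N^{-3})$.

Consider two consecutive regular strips starting on the wall. A *channel* is a level of bricks joining their central rows, free of flaws F1–F3, on which both central rows are safe. Channels exist on at least $1/2-2/10$ of the levels.

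We show, plane by plane, that all channels and all safe cells of these strips are up. In a new plane, condition 3 lights one strip, whose safe cells are up by Lemma 6. An adjacent channel is then reached by Lemma 4, and lights the next strip. Continuing in both directions lights all the strips. The only possible corner tiles of a channel are its two ends, which lie in safe cells. So the channels are up as well. This proves (b), since w.h.p. a prescribed site lies in a safe cell of the regular strip centred on it.

For (a), replace $S$ by the union of its wide components. By Lemma 6, the central cells of each regular strip are up through the full thickness, for $j\le199\Delta$.

Now take a regular transverse strip starting from one such central sheet, and follow it to the next sheet. Since $1/2-3/10>0$, its central row is safe at the level of some channel. That channel lights each of its planes. By Lemma 6, its central sheet is up too.

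By condition 1, these sheets and the original wall enclose the target in boxes of horizontal side at most $\Delta$. No wide component can meet such a box. ∎

**Completion of Theorem 1(ii).** Use blocks of side $4N$ cells. Call a block clean if no wide down cluster meets it. Call it good if the event in Lemma 7(a) holds for all $O(N^3)$ walls of the stated lengths within distance $100N$. Blocks are good w.h.p.

Near a clean good block, apply Lemma 7 repeatedly to the union of the wide down clusters. Advancing a wall by $20N$ loses at most $N/2$ at each end. Advance first in both $y$-directions. Then take a wall along the middle of the resulting region and advance it in both $x$-directions. This cleans all neighbouring blocks.

By Lemma 2, all down clusters are finite, and w.h.p. a given site belongs to no wide down cluster. If it belongs to a down cluster that is not wide, that cluster is a stable set avoiding a wall placed $4\Delta$ cells behind the site. By Lemma 7(b), this has probability $o(1)$. ∎

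## IV. Discussion and conclusions

At weak disorder, the theorems give an exact form to the boundary pinning proposed in [3].

- For $\lambda<1/4$, a wall is pinned by columns that have no soft site and end in two sticky sites. A film of any fixed thickness $l\ge2$ reverses near $H=2$, far from the planar value $1.172$. The first correction is governed by the scaling variable $lR$.
- For $1/4<\lambda<16-4\sqrt{14}$, such columns are extremely rare. They still pin the wall because sticky sites make nucleation along it rarer still.
- For larger $\lambda$, a wall is pinned by a hard interior site aligned with a sticky surface site. The balance $qr\approx\sigma^3$ replaces the bulk balance $q\approx\sigma^3$ of [8]. The importance of aligned obstacles in the full lattice was already noted in [11].

The last mechanism makes the thick-film limit singular. Fix any $H$ between $5-\sqrt{14}\approx1.258$ and $3-\sqrt3\approx1.268$, and take $R$ sufficiently small. By Theorem 1, every film with $l\ge e^{1/R^2}$ is almost completely reversed, at every depth. By [8], the infinite crystal at the same field is almost completely unreversed. Thus the effect of the open surfaces on the coercive field survives at arbitrarily large thickness.

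Our results concern an infinite base and weak disorder. They do not conflict with the approach to bulk behaviour observed in [3] when the thickness becomes comparable to a finite base. They confine infinite avalanches to a shrinking window of fields, but do not decide whether the magnetisation jumps inside that window. Nor do they determine the avalanche exponents or multifractal spectra measured in [3]. The scaling law of Theorem 2 is the prediction most suitable for numerical tests, since the later regimes involve doubly exponential lengths.
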